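# A short proof of existence and core convergence with multidimensional prices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit one-sided matching markets with endowments. Braverman, Liu, Xue, and Zhou [BLXZ26] show that every such market has a lexicographic dividend equilibrium with the strong cheapest bundle property. They also show that the equilibrium allocations are exactly those that lie in the rejective core of every replica economy. We give short, self-contained proofs of both theorems with no added assumptions. Core convergence comes from separating a single convex cone. Existence comes from applying Brouwer's theorem to an explicit map in which each agent's welfare weight is a function of her unspent income.

## 1 Introduction

In a one-sided matching market, $n$ goods must be assigned to $n$ agents, and no money may change hands. [HZ79] let the agents buy lotteries over the goods with equal budgets of an artificial currency, and they prove that this market has an equilibrium. They also show that existence fails when each budget is instead the value of a private endowment.

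Two things can go wrong. A satiated agent may leave income unspent, and an agent's demand may jump when her income falls to zero. [AD86, MC92] handle the first problem by adding dividends to the budgets. A line of work in general equilibrium theory [DS90, Flo01, KM06] handles the second by allowing prices of different orders of magnitude.

For matching markets, [BLXZ26] introduce the *lexicographic dividend equilibrium* (LDE), which has both features. Goods are priced in several currencies, costs are compared lexicographically, and unspent income is redistributed. They relate LDEs to a version of the *rejective core* of [Kon05], in which each member of a deviating coalition may contribute either her endowment or her assigned lottery. We give simpler proofs of their two main results.

**Main Result 1** (Informal, see Theorems 1 and 3; due to [BLXZ26]). Every one-sided matching market with endowments has an LDE whose allocation no coalition rejects.

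The existence proof of [BLXZ26] runs through eighteen lemmas. It makes the endowments strictly positive and builds equilibria of the perturbed markets from VCG prices and a regularized welfare problem. It then extracts the currencies from the rates at which the prices converge.

Our proof needs one fixed-point lemma. Agent $i$ maximizes $\lambda_i$ times her utility minus her expenditure, with no budget constraint. For a large parameter $t$, we set
$$\lambda_i=\max\{1,\ t\cdot(\text{unspent income of } i)\}.$$
With this choice, the only budget inequality we need holds by definition, and a short count bounds the weights. There is no demand correspondence to analyze, so zero incomes cause no difficulty. As $t\to\infty$, we take a limit of the allocations alone and show that it is never rejected. Core convergence then supplies the prices.

This choice of weights is, to our knowledge, the new ingredient, and the steps around it have precedents. Fixed points in welfare weights go back to [Neg60] and are used for matching markets by [Bra21, BLXZ26]. [AF12] obtain dividend equilibria by first proving that a rejective core is non-empty. [YZ25] place a limit of allocations in the weak core by testing a coalition against the prices of a late term of the sequence, which they obtain from the existence theorem of [MC92]. The use of linearity to carry cost minimization over to the limit is adapted from [BLXZ26].

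### 1.1 Core Convergence

[DS63] prove that the core shrinks to the set of competitive allocations under replication, assuming among other things insatiability and positive endowments. For satiable agents, [Kon05] gives conditions under which the rejective core of a continuum economy consists of the dividend equilibria. Closest to our setting, [KM06] identify the hierarchic equilibria of [Flo01] with equilibria in non-standard prices and give a short proof of core equivalence in that framework. The result for matching markets is the following.

**Main Result 2** (Informal, see Theorem 2; due to [BLXZ26]). An allocation belongs to an LDE with the strong cheapest bundle property if and only if no coalition in any replica economy rejects it.

[BLXZ26] construct the prices by a recursion over goods and agents with a six-part inductive hypothesis. The recursion yields two weaker cheapest bundle properties, which they upgrade by linear programming duality. We instead place all preferred trades in one cone and apply the classical lexicographic separation lemma (cf. [HW52]), whose short proof we include. Separating preferred trades by multi-level prices is not a new idea. The saving here is that a single application gives the strong property directly, without the intermediate notions or non-standard analysis.

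## 2 Preliminaries

We use the model of [BLXZ26]. An *economy* $(u,\omega)$ has $n$ agents and $n$ goods. Agent $i$ has a utility vector $u_i\in\mathbb R^n_+$ and an endowment $\omega_i\in\mathbb R^n_+$. The only restriction is that $\sum_i\omega_{ij}=1$ for each good $j$.

A *bundle* is an element of $\Delta^n_-:=\{y\in\mathbb R^n_+:\sum_j y_j\le 1\}$. For bundles $y$ and $y'$, we write $y\succeq_i y'$ if $u_i\cdot y\ge u_i\cdot y'$, and $y\succ_i y'$ if the inequality is strict. An *allocation* is a doubly stochastic matrix $x$, whose row $x_i$ is agent $i$'s bundle. We denote the set of allocations by $\mathcal M$.

Inequalities between vectors are coordinatewise unless marked "lex". We write $v>_{\rm lex}w$ if $v\neq w$ and the first non-zero entry of $v-w$ is positive. This total order is preserved by addition and by positive scaling.

**Definition 1** (Rejective core). A coalition $C$ *rejects* $x$ if it can be partitioned into $C_1$ and $C_2$ and given bundles $(y_i)_{i\in C}$ so that

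- $\sum_{i\in C}y_i\le\sum_{i\in C_1}\omega_i+\sum_{i\in C_2}x_i$;
- $y_i\succ_i x_i$ for $i\in C_1$, and $y_i\succeq_i x_i$ for $i\in C_2$;
- $y_i\succ_i x_i$ for at least one $i\in C$.

The *rejective core* is the set of allocations that no coalition rejects.

The proofs rely on three textbook facts and on no other outside results.

- *Brouwer's theorem.* A continuous map from a non-empty compact convex set $Z\subseteq\mathbb R^m$ to itself has a fixed point.
- *Projection.* The nearest-point map $\Pi$ onto such a set is continuous, and $(v-\Pi v)\cdot(w'-\Pi v)\le0$ for all $v\in\mathbb R^m$ and $w'\in Z$.
- *Supporting hyperplanes.* Let $K$ be a convex subset, not necessarily closed, of a Euclidean space $L$. If $0\in K$ is not an interior point of $K$, then some non-zero $p\in L$ satisfies $p\cdot z\ge0$ for all $z\in K$.

## 3 Lexicographic Dividend Equilibrium

Prices in $d\ge 1$ currencies form a matrix $P\in\mathbb R^{d\times n}$ with rows $p^{(1)},\dots,p^{(d)}$. A bundle $y$ costs $Py\in\mathbb R^d$.

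**Definition 2** (Lexicographic dividend equilibrium [BLXZ26]). Given $x\in\mathcal M$ and $P$, define the dividends
$$\alpha_i^{(k)}:=\max\{p^{(k)}\cdot(x_i-\omega_i),\,0\}.$$
Let $k_i$ be the first $k$ with $p^{(k)}\cdot\omega_i+\alpha_i^{(k)}>0$, or $d$ if there is none. Agent $i$'s budget set is
$$C_i^\alpha(P):=\{y\in\Delta^n_-:\ p^{(k)}\cdot y\le p^{(k)}\cdot\omega_i+\alpha_i^{(k)}\ \text{ for all }k\le k_i\}.$$
The triple $(x,P,\alpha)$ is an *LDE* if

- every column of $P$ is $\ge_{\rm lex}0$;
- $x_i\succeq_i y$ for every agent $i$ and every $y\in C_i^\alpha(P)$.

It has the *strong cheapest bundle property* if $Py\ge_{\rm lex}Px_i$ for every agent $i$ and every bundle $y\succeq_i x_i$.

**Theorem 1.** *Every economy $(u,\omega)$ has an LDE with the strong cheapest bundle property.*

The proof appears in Section 8. For each $t$, it finds an allocation $x$, an ordinary price vector $q$, and weights $\lambda_i>0$ with two properties. Each $x_i$ maximizes $(\lambda_iu_i-q)\cdot y$ over all bundles $y$, and each surplus $q\cdot(\omega_i-x_i)$ is at most $\lambda_i/t$. An extra unit of utility then costs agent $i$ at least $\lambda_i$, so spending her surplus would gain her at most $1/t$.

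| Agent | Utilities | Endowment | Allocation |
|---|---|---|---|
| 1 | $(2,1,0)$ | $(1/2,1/2,0)$ | $(1/2,1/2,0)$ |
| 2 | $(2,1,3/2)$ | $(1/2,1/2,0)$ | $(1/2,0,1/2)$ |
| 3 | $(0,1,0)$ | $(0,0,1)$ | $(0,1/2,1/2)$ |

*Table 1: An instance of the two-currency example of [BLXZ26].*

In Table 1, both properties hold for $q=(t+1,1,0)$ and $\lambda=(t,2t+2,1)$, and the surpluses are $(0,1/2,-1/2)$. The first two prices drift apart as $t$ grows, which reflects the two currencies. Our proof never measures this drift, because any fixed coalition can be ruled out using a single large $t$.

## 4 Core Convergence

**Definition 3** (Replica economy). The *$N$-fold replica* of $(u,\omega)$ has $N$ copies of each agent, and hence $N$ units of each good. Let $RC(u,\omega,N)$ be the set of $x\in\mathcal M$ such that no coalition in this replica rejects giving $x_i$ to every copy of each agent $i$. Let $LDE_+(u,\omega)$ be the set of allocations of LDEs with the strong cheapest bundle property.

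**Theorem 2.** *In every economy, $LDE_+(u,\omega)=\bigcap_{N\ge1}RC(u,\omega,N)$.*

We prove the two inclusions separately, as Theorems 3 and 4. Both are easiest to see in terms of trades.

**Definition 4** (Trades). Fix $x\in\mathcal M$. A *trade* is a vector of one of the following two kinds, where $i$ is an agent and $y$ is a bundle:

- an *allocation trade* $y-x_i$ with $y\succeq_i x_i$;
- an *endowment trade* $y-\omega_i$ with $y\succ_i x_i$.

The trade is *strict* if $y\succ_i x_i$. A matrix $P$ *supports* $x$ if its columns are $\ge_{\rm lex}0$, every trade $z$ has $Pz\ge_{\rm lex}0$, and every strict trade $z$ has $Pz>_{\rm lex}0$.

A *rejection* of $x$ is a finite list of trades, with repetitions allowed, that includes a strict trade and has sum $\le0$. The net trades of a rejecting coalition form a rejection. Conversely, a rejection of length $N$ can be carried out by distinct agents in the $N$-fold replica. Therefore
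$$x\in\bigcap_{N\ge1}RC(u,\omega,N)\iff x\text{ has no rejection}.\tag{1}$$

### 4.1 LDEs are never rejected

**Theorem 3.** *In every economy, $LDE_+(u,\omega)\subseteq\bigcap_{N\ge1}RC(u,\omega,N)$.*

In Section 6, we check that $x\in LDE_+(u,\omega)$ exactly when some matrix supports $x$. The theorem follows by adding up the costs of the trades in a rejection.

### 4.2 Allocations that are never rejected are LDEs

**Theorem 4.** *In every economy, $LDE_+(u,\omega)\supseteq\bigcap_{N\ge1}RC(u,\omega,N)$.*

The proof is in Section 7. It considers the cone generated by the trades and the non-negative orthant. If this cone contains the negative of a strict trade, then rounding the coefficients produces a rejection. If it does not, then lexicographic separation produces a supporting matrix.

## 5 Discussion

[BLXZ26] ask how far their results extend beyond matching. They note that their proof of core convergence needs linear preferences and polyhedral consumption sets to reach the strong cheapest bundle property. Our proof of Theorem 2 uses only the non-negativity of bundles and endowments, together with two facts:

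- If $y$ is weakly (strictly) preferred to $x_i$, then so is the bundle $\theta y+(1-\theta)x_i$ for every $\theta\in(0,1]$.
- If $y$ is strictly preferred to $x_i$, then so is the bundle $\theta y$ for all $\theta<1$ close enough to $1$.

Theorem 2 therefore holds, with the same proof, for real-valued concave utilities on convex consumption sets in $\mathbb R^n_+$ that contain $0$.

Two questions remain. Our existence proof uses linearity when it passes to the limit, and we do not know whether Theorem 1 extends as far. Our argument also does not settle the question of [BLXZ26] of whether two currencies are always enough.

## 6 Proof of Theorem 3

**Lemma 1.** *Let $x\in\mathcal M$ and $P\in\mathbb R^{d\times n}$, and let $\alpha$ be as in Definition 2. Then $(x,P,\alpha)$ is an LDE with the strong cheapest bundle property if and only if $P$ supports $x$.*

*Proof.* Both conditions require the columns of $P$ to be $\ge_{\rm lex}0$, so assume this. Then $Pv\ge_{\rm lex}0$ for all $v\ge0$. In particular, if $v\geq 0$ and the first $k$ entries of $Pv$ are non-positive, then these entries are all zero.

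The strong cheapest bundle property says exactly that $Pz\ge_{\rm lex}0$ for all allocation trades $z$. It remains to treat the strict trades. Fix an agent $i$, and let $m$ be the lexicographically larger of $Px_i$ and $P\omega_i$. We must show that
$$\text{no }y\in C_i^\alpha(P)\text{ has }y\succ_ix_i\iff Py>_{\rm lex}m\text{ for all }y\succ_ix_i.\tag{2}$$

Agent $i$'s income in currency $k$ is
$$p^{(k)}\cdot\omega_i+\alpha_i^{(k)}=\max\{p^{(k)}\cdot x_i,\ p^{(k)}\cdot\omega_i\}.$$
This is non-positive for $k<k_i$, so the first $k_i-1$ entries of both $Px_i$ and $P\omega_i$ vanish. Hence the first $k_i$ entries of $m$ are $(0,\dots,0,b)$, where $b\ge0$ is her income in currency $k_i$. Likewise, a bundle $y$ lies in $C_i^\alpha(P)$ exactly when the first $k_i$ entries of $Py$ are $(0,\dots,0,c)$ with $c\le b$.

Suppose the right side of (2) fails. Then some $y\succ_ix_i$ has $0\le_{\rm lex}Py\le_{\rm lex}m$. By the description above, $y\in C_i^\alpha(P)$, so the left side fails.

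Suppose the left side fails, so that some $y\in C_i^\alpha(P)$ has $y\succ_ix_i$. Choose $\theta\in(0,1)$ with $\theta y\succ_ix_i$. If $b>0$, then $\theta c<b$, so $P(\theta y)<_{\rm lex}m$. If $b=0$, then $k_i=d$ by the definition of $k_i$, so $P(\theta y)\le_{\rm lex}0=m$. In both cases the right side fails. ∎

*Proof of Theorem 3.* Let $x\in LDE_+(u,\omega)$. By Lemma 1, some $P$ supports $x$. Suppose that $x$ has a rejection with sum $z$. Adding the costs of its trades gives $Pz>_{\rm lex}0$. But $-z\ge0$ gives $Pz\le_{\rm lex}0$. So $x$ has no rejection, and (1) applies. ∎

## 7 Proof of Theorem 4

A *cone* is a subset of $\mathbb R^n$ that contains $0$ and is closed under addition and positive scaling. It need not be topologically closed.

**Lemma 2** (Lexicographic separation). *For every cone $K$, there is a matrix $P$ such that $Pz\ge_{\rm lex}0$ for all $z\in K$, with strict inequality whenever $-z\notin K$.*

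*Proof.* We induct on the dimension of the span $L$ of $K$. If $K=L$, which includes the case of dimension zero, let $P$ be a single zero row.

Otherwise, $0$ is not interior to $K$ within $L$, since a cone containing a neighborhood of $0$ in $L$ is all of $L$. So some non-zero $p\in L$ has $p\cdot z\ge0$ on $K$. The cone $K':=\{z\in K:p\cdot z=0\}$ has a span of smaller dimension, and induction gives a matrix $P'$ for it. Let $P$ consist of the row $p$ followed by the rows of $P'$.

If $z\in K\setminus K'$, then the first entry of $Pz$ is positive. If $z\in K'$, then $Pz=(0,P'z)$, and the claim follows because $-z\notin K$ implies $-z\notin K'$. ∎

*Proof of Theorem 4.* By (1), we may assume that $x$ has no rejection. Let $K$ be the cone generated by $\mathbb R^n_+$ and all trades, and take $P$ from Lemma 2. We claim that $-z\notin K$ for every strict trade $z$. Given the claim, $P$ supports $x$, and Lemma 1 completes the proof.

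If the claim fails, then there are trades $z_1,\dots,z_r$, at least one of them strict, and reals $c_a>0$ with $\sum_ac_az_a\le0$. We make the coefficients integral by the rounding argument of [DS63]. For a large integer $T$, put
$$N_a:=\lceil Tc_a\rceil,\qquad\theta_a:=Tc_a/N_a\in(0,1],$$
so that $\theta_a\to1$ as $T\to\infty$.

- If $z_a=y-x_i$ is an allocation trade, let $z_a':=\theta_az_a$. This is the allocation trade to the bundle $\theta_ay+(1-\theta_a)x_i$, and it is strict if $z_a$ is.
- If $z_a=y-\omega_i$ is an endowment trade, let $z_a':=\theta_ay-\omega_i$. For large $T$ we have $\theta_ay\succ_ix_i$, so this is an endowment trade. Since $\omega_i\ge0$, we also have $z'_a\le\theta_az_a$.

Thus $\sum_aN_az_a'\le T\sum_ac_az_a\le0$. The list containing $N_a$ copies of each $z_a'$ is a rejection of $x$, a contradiction. ∎

## 8 Proof of Theorem 1

Rescaling utilities does not change preferences, so we assume that $u_{ij}<1$ for all $i$ and $j$. The next proof uses the auctioneer of [AD54] and the standard projection argument for variational inequalities (cf. [HS66]).

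**Lemma 3.** *For every integer $t\ge1$, there are an allocation $x\in\mathcal M$, prices $q\in\mathbb R^n_+$, and weights $\lambda_1,\dots,\lambda_n>0$ such that, for every agent $i$,*

*(a) $x_i$ maximizes $(\lambda_iu_i-q)\cdot y$ over $y\in\Delta^n_-$;*

*(b) $q\cdot(\omega_i-x_i)\le\lambda_i/t$.*

*Proof.* On the compact convex set $Z:=(\Delta^n_-)^n\times[0,tn]^n$, define the following continuous functions of $w=(x,q)$:
$$s_i:=q\cdot(\omega_i-x_i),\qquad\lambda_i:=\max\{1,ts_i\},\qquad e:=\sum_i(x_i-\omega_i).$$
These are the surpluses, the weights, and the excess demand. Let
$$g(w):=(\lambda_1u_1-q,\ \dots,\ \lambda_nu_n-q,\ e).$$
By Brouwer's theorem, the map $w\mapsto\Pi(w+g(w))$ has a fixed point $w=(x,q)$ in $Z$. There we have $g(w)\cdot(w'-w)\le0$ for all $w'\in Z$. Varying one block of $w'$ at a time shows that (a) holds and that
$$q\text{ maximizes }q'\cdot e\text{ over }q'\in[0,tn]^n.\tag{3}$$
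Property (b) holds by the definition of $\lambda_i$. It remains to clear the market.

We first bound the weights. If $s_i<0$, then $\lambda_i=1$, and comparing $x_i$ with $y=0$ in (a) gives
$$-s_i\le q\cdot x_i\le u_i\cdot x_i\le1.$$
So $s_i\ge-1$ for all $i$. Comparing $q$ with $q'=0$ in (3) gives $\sum_is_i=-q\cdot e\le0$. Hence $s_i\le n-1$, and so $\lambda_i\le tn$, for all $i$.

If $e_j>0$ for some good $j$, then (3) forces $q_j=tn>\lambda_iu_{ij}$ for all $i$. By (a), nobody consumes good $j$, which contradicts $e_j>0$. So no good is over-demanded.

If $e_j<0$, then (3) forces $q_j=0$, so all leftover goods are free. Their total quantity is $n-\sum_{i,j}x_{ij}$, which equals the agents' total unused capacity $\sum_i(1-\sum_jx_{ij})$. Distribute them so that every bundle has total mass $1$, keeping $q$ and $\lambda$ fixed. Now $x\in\mathcal M$. No cost $q\cdot x_i$ has changed and no utility $u_i\cdot x_i$ has decreased, so (a) and (b) still hold. ∎

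*Proof of Theorem 1.* For each $t$, take $(x^t,q^t,\lambda^t)$ from Lemma 3. Since $\mathcal M$ is compact, we may pass to a subsequence along which $x^t\to x\in\mathcal M$. By (1) and Theorem 4, it suffices to show that $x$ has no rejection.

The probability vector $x_i^t$ maximizes the linear function in (a), so the unit vector of each good in its support is also a maximizer. For large $t$, the support of $x_i$ is contained in that of $x_i^t$. Then $x_i$ is a convex combination of these unit vectors, so it is a maximizer too. That is, for every bundle $y$,
$$q^t\cdot(y-x_i)\ \ge\ \lambda_i^t\,u_i\cdot(y-x_i).\tag{4}$$
Moreover, (a) and (b) give
$$q^t\cdot(y-\omega_i)\ =\ q^t\cdot(y-x_i^t)-q^t\cdot(\omega_i-x_i^t)\ \ge\ \lambda_i^t\Big(u_i\cdot(y-x_i^t)-\frac1t\Big).\tag{5}$$
If $y\succ_ix_i$, then the expression in large parentheses tends to $u_i\cdot(y-x_i)>0$, so the right side of (5) is positive for large $t$.

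Now suppose that $z_1,\dots,z_r$ is a rejection of $x$. Apply (4) to its allocation trades and (5) to its endowment trades. The list is finite, so for a single large $t$ we have $q^t\cdot z_a\ge0$ for all $a$, with strict inequality for the strict trades. Hence $q^t\cdot\sum_az_a>0$. This is impossible, since $q^t\ge0$ and $\sum_az_a\le0$. ∎
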